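\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\td}{\,\mathrm{d}}
\newcommand{\fp}{\mathrm{FP}}
\newcommand{\cs}{\mathrm{CS}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\dstr}{\mathrm{DSTR}}
\newcommand{\rgrt}{\mathrm{RGRT}}
\newcommand{\wcr}{\mathrm{WCR}}

\title{A Short Proof of the Guo--Shmaya Theorem\\ on Robust Monopoly Regulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guo and Shmaya showed that a regulator who knows neither demand nor cost
minimizes worst-case regret by capping both the firm's revenue per unit and its
total subsidy. We give a short, self-contained proof. The regret from
underproduction is bounded by splitting one integral at a break-even quantity.
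The lower bound and the three necessary features of optimal policies all follow
from two test markets. The argument also shows that two of these features
require a normalization when profit and consumers' surplus have equal weight.
\end{abstract}

\section{Introduction}

Robust monopoly regulation has a simple solution. \citet{GS19,GS25} consider a
regulator who knows only an upper bound on consumers' values, and who judges a
policy by its largest regret over all demand and cost functions. They show that
it is optimal to pay $\min(qk,\,qp+s)$ to a firm that sells $q$ units at price
$p$, for a suitable price cap $k$ and subsidy cap $s$. They also find three
features common to all optimal policies. This paper gives a simpler proof of
these results.

The hard step is to bound the regret from underproduction. \citet{GS19} locate
the quantity at which the subsidy runs out and compare the firm, from there on,
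with an unregulated one. The comparison rests on a separate lemma, which uses a
modified cost function, two further quantities, and a monotone majorant of
$-q\log q$.

We need none of these. Add the firm's actual profit to the cost of the efficient
output, and let $x$ be the quantity that would earn this sum at the price cap.
No sale up to the efficient output can bring in more than $xk$, or the firm
would have preferred it. So between $x$ and the efficient output, inverse demand
lies below the hyperbola $(xk-s)/z$. The bound follows by integration.

The lower bound also becomes shorter. The original argument takes three claims
and two envelopes of the policy, and branches on how the envelopes compare. We
build one market at the point where the subsidy is largest, and another at the
point where revenue most exceeds the price cap. In each market that point is
itself a best response, so the regret can be read off.

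The two halves meet in one condition. There is an explicit curve $h$ such that,
for $0\leqslant s\leqslant w$, the regulator can guarantee regret at most $w$
with subsidy at most $s$ if and only if the line $t\mapsto w+st$ lies above $h$.
The constants in the theorems are the intercept, the slope and the point of
contact of such a line.

\paragraph{Related literature.}
The regulation problem goes back to \citet{BM82}, and the regret criterion to
\citet{Savage54}. The model and the theorems below are those of \citet{GS19},
published in revised form as \citet{GS25}. Our numbering and comparisons refer
to the 2019 text; we were not able to consult the proofs in the body of the
journal article.

Several ingredients are also theirs: the shapes of the test demands and costs,
the split into underproduction and overproduction, and the use of a forgone
deviation to put demand under a hyperbola. Our treatment of overproduction is a
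condensed form of their Claim~5. The one-variable formula for the value in our
Claim~\ref{cl:const} appears in Online Appendix~D of \citet{GS25}. Hyperbolic
demand is an extremal case in \citet{BS08} and \citet{RS17} as well. What we add
is the break-even threshold, the choice of test points, and the reduction to a
line and a curve. No result from these papers is assumed.

\section{Environment}

Fix $\bar v>0$ and $\alpha\in[0,1]$. A \emph{market} consists of a weakly
decreasing, upper-semicontinuous inverse demand $V:[0,1]\to[0,\bar v]$ and a
weakly increasing, lower-semicontinuous cost $C:[0,1]\to\mathbf R_+$ with
$C(0)=0$. A pair $(q,p)\in[0,1]\times[0,\bar v]$ is \emph{feasible} when
$p\leqslant V(q)$. Output $q$ yields total surplus $\int_0^qV(z)\td z-C(q)$. We
write $\opt$ for the maximal total surplus, and $\dstr$ for the amount by which
the firm's output falls short of it in surplus.

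\subsubsection*{Regulatory policies}
A \emph{policy} is an upper-semicontinuous
$\rho:[0,1]\times[0,\bar v]\to\mathbf R$ with $\rho(0,0)\geqslant0$. It
specifies the firm's total revenue, so $\rho(q,p)-qp$ is the subsidy. Profit and
consumers' surplus are
\[
\fp=\rho(q,p)-C(q),\qquad \cs=\int_0^qV(z)\td z-\rho(q,p).
\]
A \emph{best response} is a feasible pair that maximizes $\fp$. One exists by
compactness, and it has $\fp\geqslant0$. The regulator receives $\cs+\alpha\fp$.

\subsubsection*{Complete information and regret}
A regulator who knew the market would receive exactly $\opt$. He cannot get
more, as $\cs+\alpha\fp\leqslant\cs+\fp\leqslant\opt$. He gets $\opt$ by paying
$C(q^*)$ at $(q^*,V(q^*))$, for an efficient output $q^*$, and zero elsewhere;
that pair is then a best response. His \emph{regret} is therefore
\[
\rgrt=\opt-\cs-\alpha\fp=\dstr+(1-\alpha)\fp .
\]

\subsubsection*{The regulator's problem}
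Let $\wcr(\rho)$ be the supremum of $\rgrt$ over all markets and all best
responses. A policy is \emph{optimal} if it minimizes $\wcr$.

\section{Main result}

Put $k=k_\alpha=\bar v/(2-\alpha)$, so that $\bar v-k=(1-\alpha)k$. For
$q\in[0,1]$ and $p\in[0,k]$ let
\[
F(q,p)=(1-\alpha)qk-qp\log q,\qquad G(q,p)=q(k-p),
\]
where $0\log0=0$. The next three theorems correspond to Theorems~3.1--3.3 of
\citet{GS19}.

\begin{theorem}[Lower bound on worst-case regret]\label{th:lower}
Let $r_\alpha=\max_{q,p}\min(F(q,p),G(q,p))$. Every policy $\rho$ has
$\wcr(\rho)\geqslant r_\alpha$.
\end{theorem}

\begin{theorem}[Optimal policy]\label{th:upper}
Let $s_\alpha=\sup\{G(q,p):F(q,p)>r_\alpha\}$, with $\sup\emptyset=0$. For every
$s\in[s_\alpha,r_\alpha]$, the policy
\[
\rho_s(q,p)=\min(qk,\;qp+s)
\]
has $\wcr(\rho_s)=r_\alpha$.
\end{theorem}

Let $q_\alpha$ be a quantity at which the maximum defining $r_\alpha$ is
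attained. Given a policy $\rho$, let $b=\max_p\rho(0,p)\geqslant0$ be its
payment for producing nothing, and let $\rho^\circ=\rho-b$.

\begin{theorem}\label{th:properties}
Let $\rho$ be optimal. If $\alpha<1$, then $b=0$ and so $\rho^\circ=\rho$. For
every $\alpha$:
\begin{enumerate}
\item (Price cap) $\rho^\circ(q,p)\leqslant qk$ whenever $q\leqslant q_\alpha$.
\item (Subsidy) $\rho^\circ(q,p)\geqslant qp+s_\alpha$ for some $(q,p)$.
\item (Subsidy cap) $\rho^\circ(q,p)\leqslant qp+r_\alpha$ for all $(q,p)$.
\end{enumerate}
\end{theorem}

The constants are explicit. With
$\tau=\bigl(\alpha+\sqrt{\alpha(\alpha+4)}\bigr)/2$,
\begin{equation}\label{eq:explicit}
\begin{aligned}
q_\alpha&=1, & r_\alpha&=(1-\alpha)k, & s_\alpha&=\alpha k
  &&\text{if }\alpha\leqslant 1/2,\\
q_\alpha&=e^{1-\tau},\quad & r_\alpha&=(1+\alpha-\tau)q_\alpha k,\quad
  & s_\alpha&=r_\alpha\quad &&\text{if }\alpha>1/2.
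\end{aligned}
\end{equation}
These formulas are not used in proving the theorems. We derive them in
Remark~\ref{rm:explicit}.

\section{Discussions}

\subsection{Payments for producing nothing}
The 2019 statement of Theorem~\ref{th:properties} has $\rho$ in place of
$\rho^\circ$. The two statements agree for $\alpha<1$, and our part~2 implies
theirs for every $\alpha$. At $\alpha=1$, parts~1 and~3 are false without the
normalization. Adding a constant to a policy then changes neither behavior nor
regret. Thus $\rho_{r_1}+2r_1$ is optimal, yet it violates both parts at
$(0,0)$.

\subsection{Restrictions on costs or subsidies}
Guo and Shmaya observe that Theorem~\ref{th:lower} survives if the firm is known
to have only a fixed cost. Remark~\ref{rm:fixed} recovers this. Our proof also
covers a regulator whose subsidy may not exceed a given $s\in[0,r_\alpha]$: by
Remark~\ref{rm:budget}, $\rho_s$ is then optimal. In particular, if subsidies
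are ruled out, the plain price cap $k_\alpha$ is optimal for every $\alpha$,
with worst-case regret $e^{-\alpha}k_\alpha$.

\section{Proofs}

\subsection{Preliminaries}
For $t\geqslant0$ let
\[
h(t)=(1-\alpha+t)\,e^{-t}k .
\]
We say that $(w,s)$ \emph{covers} $h$ if $w+st\geqslant h(t)$ for all
$t\geqslant0$. The first claim rewrites the constants in these terms.

\begin{claim}\label{cl:const}
We have $r_\alpha=\max_{t\geqslant0}h(t)/(1+t)>0$, with the maximum attained at
$t_\alpha=-\log q_\alpha$. For $s\geqslant0$, the pair $(r_\alpha,s)$ covers $h$
if and only if $s\geqslant s_\alpha$.
\end{claim}

\begin{proof}
At $q=0$ both $F$ and $G$ vanish. At $q=e^{-t}$,
\[
F(q,p)+t\,G(q,p)=h(t)\quad\text{for every }p.
\]
Hence $\min(F,G)\leqslant h(t)/(1+t)$, with equality at $p=\alpha k/(1+t)$. This
gives the first assertion.

If $s<s_\alpha$, some $(q,p)$ has $F>r_\alpha$ and $G>s$, and so
$h(t)>r_\alpha+st$. Conversely, suppose $h(t)>r_\alpha+st$ and put $q=e^{-t}$.
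Since $h(t)\leqslant h(0)+tqk\leqslant r_\alpha+tqk$, we have $s<qk$. So we can
choose $p\in[0,k]$ with $G$ slightly above $s$. Then $F=h(t)-tG>r_\alpha$, and
hence $s<s_\alpha$.
\end{proof}

\subsection{Lower bound on worst-case regret}
Fix a policy $\rho$, and define
\[
w=\wcr(\rho)-(1-\alpha)b,\qquad
\sigma=\max_{q,p}\bigl(\rho^\circ(q,p)-qp\bigr),
\]
\[
m(x)=\max_{z\leqslant x,\;p}\bigl(\rho^\circ(z,p)+(x-z)k\bigr).
\]
The maxima exist by upper semicontinuity. Taking quantity zero shows that
$\sigma\geqslant0$ and $m(x)\geqslant xk$.

\begin{claim}\label{cl:lower}
We have $w\geqslant\sigma$, and for every $t\geqslant0$,
\begin{equation}\label{eq:lower}
w+\sigma t\;\geqslant\;(1-\alpha+t)\,m(e^{-t})\;\geqslant\;h(t).
\end{equation}
\end{claim}

\begin{proof}
Subtracting $b$ does not change the best responses, so we measure revenue and
profit by $\rho^\circ$. Every best response in every market then satisfies
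$w\geqslant\dstr+(1-\alpha)\cdot\text{profit}$.

\emph{First market.} Let $(q,p)$ attain $\sigma$. Take $V=p$ on $[0,q]$ and
$V=0$ beyond, and let $C(z)=qp+\sigma$ for $z>0$. No feasible pair has revenue
above $qp+\sigma$, and quantity zero has revenue at most $0$. So no profit is
positive. The pair $(q,p)$ has revenue and cost both equal to $qp+\sigma$ (also
when $q=0$, since then $\sigma=0$). It is therefore a best response. Its total
surplus is $-\sigma$, so $w\geqslant\sigma$.

\emph{Second market.} Put $x=e^{-t}$ and $m=m(x)$. Only the first inequality in
\eqref{eq:lower} needs proof. It follows from $w\geqslant\sigma$ if
$m\leqslant\sigma$, so assume $m>\sigma$. Let $(u,p)$ attain $m$, put
$c=(x-u)k$, and take
\[
V(z)=\begin{cases}\bar v,& z\leqslant x,\\ (m-\sigma)/z,& z>x,\end{cases}
\qquad
C(z)=\begin{cases}0,& z\leqslant u,\\ c,& z>u.\end{cases}
\]
This is a market, because $m-\sigma\leqslant up+c\leqslant x\bar v$. By the
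definitions of $m$ and $\sigma$, revenue is at most $m$ at every feasible pair,
and at most $m-c$ if the quantity is at most $u$. So $(u,p)$, which earns $m-c$,
is a best response. Comparing output $u$ with output $1$ gives
\[
\dstr\geqslant(x-u)\bar v+(m-\sigma)t-c=(1-\alpha)c+(m-\sigma)t .
\]
Adding $(1-\alpha)(m-c)$ yields $w\geqslant(1-\alpha)m+(m-\sigma)t$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:lower}}
By Claim~\ref{cl:lower}, $(1+t)w\geqslant w+\sigma t\geqslant h(t)$ for all
$t\geqslant0$. By Claim~\ref{cl:const},
$\wcr(\rho)\geqslant w\geqslant r_\alpha$. \qed

\subsection{Upper bound on worst-case regret}

\begin{claim}\label{cl:upper}
If $0\leqslant s\leqslant w$ and $(w,s)$ covers $h$, then
$\wcr(\rho_s)\leqslant w$.
\end{claim}

\begin{proof}
Note that $(1-\alpha)k=h(0)\leqslant w$. Fix a market, a best response $(q,p)$
and an efficient output $q^*$. Write $R=\rho_s(q,p)$ and $T=\fp+C(q^*)$. The
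definition of regret becomes
\begin{equation}\label{eq:regret}
\rgrt=\int_q^{q^*}V(z)\td z+R+(1-\alpha)\fp-T .
\end{equation}
Since the firm best responds and $C$ is increasing,
\begin{equation}\label{eq:ic}
\rho_s(z,p')\leqslant\fp+C(z)\leqslant T
\quad\text{for every feasible $(z,p')$ with $z\leqslant q^*$}.
\end{equation}

\emph{Underproduction: $q\leqslant q^*$.} Put $x=\min(q^*,T/k)$ and $y=R/k$. The
price cap gives $y\leqslant q$, and then \eqref{eq:ic} gives $y\leqslant x$. As
$\fp\leqslant R$, we have $R+(1-\alpha)\fp\leqslant(2-\alpha)yk=y\bar v$.
Therefore
\[
\rgrt\leqslant\int_y^{q^*}V(z)\td z+y\bar v-xk
\leqslant(1-\alpha)xk+\int_x^{q^*}V(z)\td z ,
\]
where the second step uses $V\leqslant\bar v$ on $[y,x]$. If the last integral
is zero, we are done. Otherwise $x<q^*$, so $T=xk$. For $z\in(x,q^*]$ we have
$zk>T$, so \eqref{eq:ic} applied to $(z,V(z))$ forces
\[
zV(z)\leqslant xk-s .
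\]
In particular $xk>s\geqslant0$, since the integral is positive. With $t=-\log x$
the integral is at most $(xk-s)t$, and so $\rgrt\leqslant h(t)-st\leqslant w$.

\emph{Overproduction: $q>q^*$.} Put $\theta=q^*/q$. The pair $(q^*,p)$ is
feasible, so \eqref{eq:ic} gives $T\geqslant\rho_s(\theta q,p)\geqslant\theta R$.
Also $\fp\leqslant T$, and $V\geqslant p$ on $[q^*,q]$. Hence \eqref{eq:regret}
gives
\begin{align*}
\rgrt&\leqslant-(1-\theta)qp+R-\alpha\theta R\\
&=(1-\theta)(R-qp)+\theta(1-\alpha)R
\leqslant(1-\theta)s+\theta(1-\alpha)k\leqslant w.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem~\ref{th:upper}}
By Claim~\ref{cl:const}, $(r_\alpha,r_\alpha)$ covers $h$, so
$s_\alpha\leqslant r_\alpha$, and $(r_\alpha,s)$ covers $h$ for every
$s\in[s_\alpha,r_\alpha]$. Claim~\ref{cl:upper} gives
$\wcr(\rho_s)\leqslant r_\alpha$, and Theorem~\ref{th:lower} gives equality.
\qed

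\subsection{Proof of Theorem~\ref{th:properties}}
Let $\rho$ be optimal, with $w,\sigma,m$ as in Claim~\ref{cl:lower}. Then
$r_\alpha=w+(1-\alpha)b$ and $w\geqslant r_\alpha$, so $(1-\alpha)b=0$ and
$w=r_\alpha$. Part~3 is the inequality $\sigma\leqslant w$. By \eqref{eq:lower},
$(r_\alpha,\sigma)$ covers $h$, so $\sigma\geqslant s_\alpha$, which is part~2.
Finally, at $t=t_\alpha$,
\[
(1-\alpha+t)\,m(q_\alpha)\leqslant r_\alpha+\sigma t\leqslant(1+t)r_\alpha
=(1-\alpha+t)\,q_\alpha k .
\]
The common factor is positive because $r_\alpha>0$. So
$m(q_\alpha)\leqslant q_\alpha k$, which is part~1. \qed

\bigskip
The theorems are now proved. The remarks below justify \eqref{eq:explicit} and
the statements in Section~4.2.

\begin{remark}[Explicit values]\label{rm:explicit}
The derivative of $h(t)/(1+t)$ has the sign of
$\alpha(1+t)^{-2}+\alpha(1+t)^{-1}-1$. This expression equals $2\alpha-1$ at
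$t=0$, and it is strictly decreasing when $\alpha>0$.

If $\alpha\leqslant1/2$, then $t_\alpha=0$ and $r_\alpha=h(0)$. A line through
$(0,h(0))$ that lies above $h$ needs slope at least $h'(0)=\alpha k$. That slope
suffices, since
$1-\alpha+t\leqslant(1+t)(1-\alpha+\alpha t)\leqslant e^t(1-\alpha+\alpha t)$.
So $s_\alpha=\alpha k$.

If $\alpha>1/2$, then $1+t_\alpha$ is the positive root $\tau$ of
$\tau^2=\alpha\tau+\alpha$, and
$r_\alpha=(1-\alpha/\tau)q_\alpha k=(1+\alpha-\tau)q_\alpha k$. The line
$r_\alpha+r_\alpha t$ touches $h$ at $t_\alpha>0$, so its slope cannot be
lowered, and $s_\alpha=r_\alpha$.
\end{remark}

\begin{remark}[Fixed costs]\label{rm:fixed}
Theorem~\ref{th:lower} needs only $w\geqslant\sigma$ and
$w\geqslant h(t)-\sigma t$. The first market already has a fixed cost. The
second inequality follows from the first if $xk\leqslant\sigma$, where
$x=e^{-t}$. Otherwise, following Guo and Shmaya, use the second demand function
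with $xk$ in place of $m$. If some feasible pair has $\rho^\circ>xk$, a firm
with zero cost sells at most $x$ and earns more than $xk$. If none does, a firm
with fixed cost $xk$ is willing to produce nothing. In both cases
$w\geqslant(1-\alpha)xk+(xk-\sigma)t=h(t)-\sigma t$.
\end{remark}

\begin{remark}[Limited subsidies]\label{rm:budget}
Let $s\in[0,r_\alpha]$ and $w_s=\max_{t\geqslant0}(h(t)-st)$. Taking
$t=t_\alpha$ shows that $w_s\geqslant r_\alpha\geqslant s$, so
$\wcr(\rho_s)\leqslant w_s$ by Claim~\ref{cl:upper}. Any policy with
$\rho(q,p)\leqslant qp+s$ everywhere has $\sigma\leqslant s$, so
$\wcr(\rho)\geqslant w_s$ by Claim~\ref{cl:lower}. For $s=0$ the value is
$\max h=h(\alpha)=e^{-\alpha}k$.
\end{remark}

\end{document}
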